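\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{paso}{Step}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\toba}{\mathscr B}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GK}{\operatorname{GKdim}}
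\newcommand{\yd}[1]{{}^{\ku #1}_{\ku #1}\mathcal{YD}}

\begin{document}

\title[Pointed Hopf algebras over solvable groups]{On the Gelfand-Kirillov dimension of pointed Hopf algebras over solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in characteristic zero the Gelfand-Kirillov dimension of a pointed Hopf algebra with solvable group of group-likes is an integer or infinite. The proof passes through positive characteristic, where we obtain the same conclusion for all connected Hopf algebras, all cocommutative ones and all pointed Hopf domains.
\end{abstract}

\maketitle

\section{Introduction}

The Gelfand-Kirillov dimension ($\GK$) of an affine, that is finitely generated, algebra can be any real number $\ge 2$. For group algebras it is an integer or infinite, by the theorems of Gromov and Bass--Guivarc'h; see \cite{KL}. Zhuang \cite{Zh} asked whether Hopf algebras behave in the same way, see also \cite[Question F]{BG}.

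\begin{question}\label{q:zhuang}
Is $\GK H\in\N_0\cup\{\infty\}$ for every Hopf algebra $H$?
\end{question}

In characteristic 0 the answer is positive for connected Hopf algebras \cite{Zh}, for cocommutative ones \cite{BG}, and for the pointed domains classified in \cite{AS}. Let $H$ be pointed with $G=G(H)$, and let $\gr H$ be the graded Hopf algebra of its coradical filtration. If the diagram of $H$ is affine, then $\GK H=\GK\gr H$ \cite{Zh}. Wang, Zhang and Zhuang asked whether, in characteristic 0, $\gr H$ is affine with finite-dimensional infinitesimal braiding whenever $H$ is affine with $\GK H<\infty$ \cite[Question J]{BG}. Much is known for braidings of diagonal type, since finite $\GK$ then forces a finite root system; this was conjectured in \cite{AAH2} and proved in \cite{AG}. The strongest consequence for $H$ that we know in the literature is in \cite{AHV2}: $H$ is noetherian if it is affine of finite $\GK$ and its diagram is affine and of diagonal type, some Dynkin diagrams excluded. In characteristic $p$, $\GK H$ and $\GK\gr H$ differ already for $H=\ku[x]$; the iterated Hopf Ore extensions were treated in \cite{BZ}.

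We answer Question \ref{q:zhuang} under a hypothesis on the group alone. Nothing is assumed about the braiding or the diagram.

\begin{theorem}\label{thm:main}
Let $H$ be a pointed Hopf algebra over a field $\ku$ and $G=G(H)$. Assume one of the following:
\begin{enumerate}[leftmargin=*,label=\rm{(\roman*)}]
\item\label{i:zero} $\operatorname{char}\ku=0$ and every finite subgroup of $[G,G]$ is solvable;
\item\label{i:p} $\operatorname{char}\ku=p>0$, and either every finite subgroup of $[G,G]$ is a $p$-group or $H$ is cocommutative.
\end{enumerate}
Then $\GK H\in\N_0\cup\{\infty\}$.
\end{theorem}

Condition \ref{i:zero} allows every solvable group, and so braidings with non-commuting support, such as those of the Fomin--Kirillov algebras over $\mathbb S_3$ and $\mathbb S_4$. Connected Hopf algebras and pointed Hopf domains are covered over every field, as $G$ is then torsion-free.

\begin{theorem}\label{thm:affine}
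Let $H$ be as in Theorem \ref{thm:main}, affine, with $\GK H<\infty$. In case \ref{i:zero}, the diagram of $H$ is affine; hence $\gr H$ is affine and the infinitesimal braiding is finite-dimensional. In case \ref{i:p}, $H$ is noetherian.
\end{theorem}

This answers Questions J and G of \cite{BG}, respectively, for these classes. We do not settle Question \ref{q:zhuang} in general, nor for all pointed Hopf algebras; Remark \ref{rem:open} says what is missing.

\medbreak
Our starting point is the local finiteness theorem of Andruskiewitsch, Angiono and Heckenberger \cite[Theorem 3.7]{AAH1}. It tames a Nichols algebra of infinite rank by passing to finite-dimensional subquotients whose braidings involve roots of unity, and then reading off restrictions from root systems. We attach to $H$ a Nichols algebra, a priori of infinite rank, and treat it along these lines, with specialization to finite fields in place of their quotients. All but finitely many of its generators turn out to braid trivially, and those are controlled by a Lie algebra (Section \ref{sec:graded}). For this we need an analogue of \cite{AG} over finite fields and non-abelian groups, proved in Section \ref{sec:finite}. There we adapt the computation of Shapovalov determinants by Jantzen filtrations \cite{KK}, carried out for diagonal type in \cite{HY}. Simple Yetter-Drinfeld modules are handled by reduction modulo $p$ and degeneration along a normal $p$-subgroup, a method due to \cite{HMV,AHV1} in finite dimension. The theorems are deduced in Section \ref{sec:pointed}.

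\section{Preliminaries}

\subsection{Conventions}
Both theorems may be checked after extending scalars, so $\ku$ is algebraically closed from now on. Our reference for Nichols algebras is \cite{HS}. Let $\Gamma$ be a group. The Grothendieck ring $K_0$ of finite-dimensional objects of $\yd\Gamma$ is commutative. For $m\in M_g$ and $n\in N_h$,
\begin{align}\label{eq:c2}
c^2(m\ot n)=ghg^{-1}\cdot m\ot g\cdot n.
\end{align}
We say that $M$ and $N$ \emph{commute} if $c^2=\id$ on $M\ot N$. Then their supports commute elementwise, each $h\in\supp N$ acts on each $M_g$ by a scalar, and $\toba(M\oplus N)$ is the braided tensor product of $\toba(M)$ and $\toba(N)$ \cite{Gr}. The \emph{graph} of a direct sum of simple objects has the summands as vertices, two of them being joined when they do not commute.

A \emph{graded Hopf algebra} is a connected $\N_0$-graded Hopf algebra $R$ in $\yd\Gamma$ with finite-dimensional components. We put
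\[
Q(R)=R^+/(R^+)^2,\qquad \ch R=\sum_n[R^n]t^n\in K_0[[t]],\qquad d_R(n)=\sum_{i\le n}\dim R^i.
\]
It has \emph{polynomial growth} if $d_R(n)=O(n^e)$ for some $e$, and \emph{integral growth} if $d_R(n)\asymp n^e$ with $e\in\N_0$. For affine $R$ these properties do not depend on the positive degrees given to the generators. We call $R$ \emph{tame} if it is noetherian and has integral growth. A noetherian connected graded algebra is finitely presented.

\begin{lemma}\label{lem:products}
Let $y_1,\dots,y_n$ be linearly independent $\Gamma$-homogeneous primitive elements of a connected Hopf algebra in $\yd\Gamma$. Then the $2^n$ products $y_{i_1}\cdots y_{i_s}$, $i_1<\dots<i_s$, are linearly independent.
\end{lemma}

\begin{proof}
Pass to the graded algebra of the coradical filtration. Let $f$ be a functional concentrated in degree one with $f(y_i)=\delta_{in}$. If $a,b$ lie in the subalgebra generated by $y_1,\dots,y_{n-1}$, then $(\id\ot f)\Delta(a+by_n)=b$. Now use induction.
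\end{proof}

\subsection{Degenerations}\label{subsec:degen}
A \emph{degeneration} of a graded Hopf algebra $R$ is obtained by passing, finitely many times, to the associated graded object of a Hopf filtration by graded subobjects that is finite on each component. It has the same character as $R$. If it is tame, then so is $R$, because a strict inclusion of graded one-sided ideals stays strict.

We use two kinds of filtrations. One is by the powers of a graded Hopf ideal $I$; it preserves affineness if $I$ is finitely generated. For the other, let $R$ be generated by a graded subobject $Q$ of primitive elements with $Q\cap(R^+)^2=0$. Choose a composition series of each component of $Q$ and extend this filtration multiplicatively. The result is generated by the semisimple object $\gr Q$, again primitive and a minimal space of generators. We call this step \emph{semisimplifying the generators}.

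\begin{lemma}\label{lem:W}
Let $R$ be a graded Hopf algebra. There is a semisimple graded object $W=W(R)=\oplus_{n\ge1}W^n$, determined by $\ch R$, such that $\ch R=\ch\toba(W)$. It contains the composition factors of $Q(R)$ with their multiplicities. For every $n$ there is a degeneration $R'$ of $R$, affine if $R$ is, with a surjective Hopf algebra map $R'\to\toba(W^{\le n})$.
\end{lemma}

\begin{proof}
Filtering by the powers of $R^+$ and semisimplifying, we may assume that $R$ is minimally generated by a semisimple primitive subobject $Q$. Then $R$ maps onto $\toba(Q)$. If the kernel is not zero, its lowest component $P$, say of degree $m$, is primitive. Filter by the powers of the ideal generated by $P$. The result is minimally generated by the primitive subobject $Q\oplus P$; semisimplify it. By comparing dimensions, the new map onto the Nichols algebra of the generators is bijective in degrees $\le m$. Repeat, and let $W$ be the union of the spaces of generators. Finally, the coefficient of $t^n$ in $\ch\toba(W)$ is $[W^n]$ plus a term depending only on $W^{<n}$, which gives uniqueness.
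\end{proof}

\subsection{Specializations}\label{subsec:spec}
Assume that $\Gamma$ is finitely generated and that its centre has finite index, so that $[\Gamma,\Gamma]$ is finite by Schur's theorem. This holds if $\Gamma$ is generated by the support of a finite-dimensional object. Let $R$ be a graded Hopf algebra generated by a finite-dimensional primitive graded subobject $V$. Let $\cO$ be a valuation ring of $\ku$ with residue field $\Fp$, and suppose that the $\cO$-span $V_\cO$ of some homogeneous basis of $V$ is $\Gamma$-stable.

The $\cO$-subalgebra $R_\cO$ generated by $V_\cO$ is a braided Hopf algebra whose components are finitely generated and torsion-free, hence free. So $\overline R=R_\cO\ot_\cO\Fp$ is a graded Hopf algebra, generated by $\overline V=V_\cO\ot_\cO\Fp$, with $d_{\overline R}=d_R$. Some torsion-free central subgroup of finite index acts trivially on $\overline V$. Dividing by it, we regard $\overline R$ over a finite group, into which $[\Gamma,\Gamma]$ and every conjugacy class of $\Gamma$ inject. We call $\overline R$ a \emph{specialization} of $R$. If it is tame, then so is $R$, since $I\mapsto(I\cap R_\cO)\ot_\cO\Fp$ preserves Hilbert series of graded one-sided ideals.

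Specializations exist: the entries of the matrices of $\Gamma$ lie in a finitely generated subring of $\ku$, which has a homomorphism to some $\Fp$, and this extends to a place $\ku\to\Fp\cup\{\infty\}$. If $V$ is semisimple, we can arrange that its simple summands stay simple and its graph is unchanged. Indeed, adjoin to the subring the coefficients that express matrix units through $\Gamma$ and the homogeneous projections, and the inverse of a non-zero entry of $c^2-\id$ for each edge.

\subsection{Weyl groupoids}
Let $V=M_1\oplus\dots\oplus M_\theta$ with $M_i$ simple and finite-dimensional. Grade $\toba(V)$ by $\Z^\theta$, with $M_i$ in degree $\alpha_i$, and write $|\nu|=\sum|\nu_i|$. A \emph{ray} is a $\mu\in\N_0^\theta$ with coprime coordinates. The multigraded character factors uniquely as
\[
\ch\toba(V)=\prod_{\mu\text{ ray}}B_\mu(t^\mu),\qquad B_\mu\in1+uK_0[[u]].
\]
Let $H_\mu\in\Z[[u]]$ be obtained from $B_\mu$ by taking dimensions. The following facts hold in any characteristic.

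\begin{enumerate}[leftmargin=*,label=\rm{(W\arabic*)}]
\item\label{W1} \cite{GH} The Hilbert series of $\toba(V)$ is a product, over Lyndon words, of Hilbert series of algebras living in multiples of the degree of the word. Thus $H_\mu$ has non-negative coefficients.

\item\label{W2} \cite{AHS}, \cite[Ch.~13]{HS} One has $\toba(V)\simeq K_i\ot\toba(M_i)$, where the algebra $K_i$ is generated by the $(\ad M_i)^nM_j$, $j\ne i$. Here $(\ad M_i)M_j=0$ if and only if $M_i$ and $M_j$ commute. Suppose that for each $j\neq i$ there is a largest $n=n_j$ with $(\ad M_i)^nM_j\ne0$. Then the reflection $\mathcal R_iV$ is defined, with simple summands $M_i^*$ and $(\ad M_i)^{n_j}M_j$. It has the same numbers $n_j$, and $\toba(\mathcal R_iV)\simeq K_i\ot\toba(M_i^*)$ as objects, degrees being transformed by $s_i\colon\alpha_i\mapsto-\alpha_i$, $\alpha_j\mapsto\alpha_j+n_j\alpha_i$. So $s_i$ matches the factors $B_\mu$, $\mu\ne\alpha_i$, of the two algebras.

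\item\label{W3} \cite[Ch.~14]{HS} If $V$ admits all reflections and its Weyl groupoid is finite, then $\toba(V)$ is, as an object, a finite tensor product of Nichols algebras of simple objects.

\item\label{W4} \cite{HV1,HV2} If moreover $\theta\ge2$, the graph of $V$ is connected, and $\Gamma$ is non-abelian and generated by $\supp V$, then $\dim\toba(V)<\infty$.

\item\label{W5} \cite{CH} In an irreducible finite Weyl groupoid of rank $>8$, all Dynkin diagrams have type $A$, $B$, $C$, $D$ or $D'$. In particular no vertex is joined to all the others.
\end{enumerate}

\section{Nichols algebras over finite fields}\label{sec:finite}

In this section $\ku=\Fp$, $G$ is a finite group, and $V=M_1\oplus\dots\oplus M_\theta\in\yd G$ with $M_i$ simple. We assume that $B=\toba(V)$ has polynomial growth. Let $\G\subset\ku^\times$ be the group of $|G|$-th roots of unity.

\begin{theorem}\label{thm:weyl}
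$V$ admits all reflections and its Weyl groupoid is finite.
\end{theorem}

\subsection{Determinants}
Regard $V$ over $G\times\Z^\theta$, giving $M_i$ the additional degree $\alpha_i$ and letting $\Z^\theta$ act trivially. Let $A=B\#\ku[G\times\Z^\theta]$. Yetter-Drinfeld modules over $A$ are $\Z^\theta$-graded by their coaction, and this grading may be shifted. Let $z=(z_1,\dots,z_\theta)$ be units of a commutative $\ku$-algebra $F$; we extend scalars to $F$. Any $X\in\yd G$ is placed in degree $0$, with $\nu\in\Z^\theta$ acting by $z^\nu$.

Let $J$ be either $J_0=\ku[G\times\Z^\theta]$ or $J_1=\toba(M_1)\#J_0$. Let $\pi\colon A\to J$ be the projection, $K=A^{\operatorname{co}J}$, and $\vartheta(a)=a_{(1)}\mathcal S\pi(a_{(2)})\in K$. For a Yetter-Drinfeld module $\lambda$ over $J$, the space $A\ot_J\lambda\simeq K\ot\lambda$ is one over $A$, with
\[
\delta(a\ot x)=a_{(1)}x_{(-1)}\mathcal S(a_{(3)})\ot(a_{(2)}\ot x_{(0)}).
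\]
Put $\pr(a\ot x)=\pi(a)\cdot x$ and
\[
S_\lambda=(\vartheta\ot\pr)\delta\colon K\ot\lambda\to K\ot\lambda.
\]
This map preserves degrees and is natural in $\lambda$. Since $\pr$ is $J$-colinear,
\begin{align}\label{eq:recover}
S_\lambda(m)=\sum k\ot x\quad\Longrightarrow\quad(\id\ot\pr)\delta(m)=\sum kx_{(-1)}\ot x_{(0)}.
\end{align}
So $\ker S_\lambda$ is the largest subcomodule of the submodule $\ker\pr$, hence a Yetter-Drinfeld submodule.

For $X\in\yd G$ simple, put $M(X)=A\ot_{J_0}X\simeq B\ot X$. In degree $\kappa$, the map $S_X$ has the form $\sum_{0\le\nu\le\kappa}z^\nu S_{X,\nu}$, where $\nu$ is the degree of $a_{(3)}$ above and the $S_{X,\nu}$ are morphisms in $\yd G$. The extreme terms are invertible:
\begin{align}\label{eq:extreme}
S_{X,0}=\id,\qquad S_{X,\kappa}=c^2(\mathcal S_B\ot\id).
\end{align}
Let $\Delta^X_\kappa\in\ku[z_1,\dots,z_\theta]$ be the determinant of $S_X$ in degree $\kappa$.

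\begin{lemma}\label{lem:casimir}
Let $F$ be a field, and let $\nu$ be a degree with $|\nu|$ minimal in a non-zero subquotient of $M(X)$. Then $z^\nu\in\G$.
\end{lemma}

\begin{proof}
The operator $\Omega(m)=\mathcal S(m_{(-1)})\cdot m_{(0)}$ satisfies $\Omega(a\cdot m)=\mathcal S^2(a)\cdot\Omega(m)$. Now $\mathcal S^2$ acts on each $M_i$, and $\Omega$ acts on $X$, by a scalar in $\G$. So $\Omega$ acts on each component of $M(X)$ by a scalar in $\G$. On the elements of degree $(g,\nu)$ of the subquotient it acts as $z^{-\nu}g^{-1}$, and $g$ has its eigenvalues in $\G$.
\end{proof}

Let $\mu$ be a ray and $\eta\in\ku^\times$, and let $o(\eta)$ be the order of $\eta$ in $\ku^\times/\G$. Work over the localization of $\ku[z_1,\dots,z_\theta]$ at $z^\mu-\eta$, a discrete valuation ring. Let $N^i$ be the image, in $M(X)$ over the residue field, of $\{m:S_Xm\equiv0\bmod(z^\mu-\eta)^i\}$. It is a Yetter-Drinfeld submodule, and $N^1=\ker S_X$. Set
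\[
P^X_{\mu,\eta}=\sum_{i\ge1}\ch N^i.
\]
We call $o(\eta)\mu$ \emph{critical} if $P^X_{\mu,\eta}\ne0$ for some simple $X$.

\begin{lemma}\label{lem:det}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{d:a} Up to a scalar, $\Delta^X_\kappa$ is a product of factors $z^\mu-\eta$. The multiplicity of $z^\mu-\eta$ is the dimension of the coefficient of $t^\kappa$ in $P^X_{\mu,\eta}$.
\item\label{d:b} $P^X_{\mu,\eta}=\ch B\cdot f^X_{\mu,\eta}(t^\mu)$ with $f^X_{\mu,\eta}\in u^{o(\eta)}K_0[[u^{o(\eta)}]]$.
\item\label{d:c} $\sum_\eta f^X_{\mu,\eta}=[X]\,uB_\mu'/B_\mu$.
\item\label{d:d} For every $\ell$ there is $o_\ell$ with this property: if $H_\mu$ is a polynomial of degree $\le\ell$ and $k\mu$ is critical, then $H_\mu\ne1$ and $k\le o_\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{d:a} At the generic point of an irreducible factor, $\ker S_X\ne0$. By Lemma \ref{lem:casimir}, $z^\nu\in\G$ for some $0\ne\nu\in\N_0^\theta$, so the factor is some $z^\mu-\eta$. Its multiplicity is read off from the Smith normal form.

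\ref{d:b} Over the residue field, $z^\nu\in\G$ if and only if $\nu\in\Z o(\eta)\mu$. Consider the modules with finite-dimensional components and degrees in $\N_0^\theta$, all of whose non-zero subquotients have their lowest degrees in $\N_0\,o(\eta)\mu$. By Lemma \ref{lem:casimir}, they include the $N^i$ and the shifts of the $M(Y)$ by elements of $\N_0\,o(\eta)\mu$. Given such a module $N\ne0$, a simple subobject $Y$ of a lowest component yields a map to $N$ from a shift of $M(Y)$. Its kernel and cokernel belong to the same class. The kernel starts in a higher total degree, and the cokernel is smaller than $N$ in the lowest total degree. Iterating, $\ch N\in\ch B\cdot K_0[[t^{o(\eta)\mu}]]$. Finally $N^i$ vanishes in degree $0$.

\ref{d:c} Let $e$ be an idempotent of the Drinfeld double of $G$. By \eqref{eq:extreme}, the determinant of $S_X$ on $e(B\ot X)_\kappa$ has total degree $|\kappa|\dim e(B\ot X)_\kappa$. Computing its factors as in \ref{d:a}, for all $e$, gives
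\[
\sum_{\mu,\eta}|\mu|\,P^X_{\mu,\eta}=[X]\sum_\kappa|\kappa|\,[B_\kappa]\,t^\kappa,
\]
where $B_\kappa$ denotes here the component of degree $\kappa$. Divide by $\ch B$ and compare the terms on each ray.

\ref{d:d} Take dimensions and evaluate at $t_i=\tau\in(0,1)$; let $h(\tau)<\infty$ be the value of $\ch B$. By \ref{d:c}, cleared of denominators,
\[
\sum_\eta\sum_XP^X_{\mu,\eta}(\tau)/h(\tau)\le C:=\ell\sum_X\dim X.
\]
Fix $\eta$ with some $P^X_{\mu,\eta}\ne0$. Let $Y$ be a simple subobject in a lowest degree $\nu$ of $\ker S_X$. Let $x\cdot h(\tau)\dim Y$ be the value of the Hilbert series of $M(Y)/\ker S_Y$, so $0\le x\le1$. The submodule generated by $Y$ maps onto a shift of this quotient. Hence $P^X_{\mu,\eta}(\tau)\ge\tau^{|\nu|}x\,h(\tau)$ and $P^Y_{\mu,\eta}(\tau)\ge(1-x)h(\tau)$. Thus $\eta$ contributes at least $\tau^{|\nu|}/2$ to the sum. Letting $\tau\to1$, there are at most $2C$ such $\eta$, and none if $H_\mu=1$ (take $\ell=0$). All $\Delta^X_\kappa$ are defined over one finite field $\mathbb F_q$, so these $\eta$ have degree $\le2C$ over $\mathbb F_q$. Their orders are therefore bounded.
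\end{proof}

\subsection{Roots have neighbours}

\begin{lemma}\label{lem:neighbour}
Assume that $\toba(M_1)$ is finite-dimensional, with top degree $\ell$. Let $\gamma\ne\alpha_1$ be a ray with $B_\gamma=1+[Y]u+\cdots$, where $Y$ is simple and does not commute with $M_1$. Assume that $j=\gcd(\gamma_2,\dots,\gamma_\theta)$ is prime to $p|G|$. Then $\gamma+b\alpha_1$ is critical for some $b$ with $0<|b|\le2\ell$.
\end{lemma}

\begin{proof}
Suppose not. Let $\Lambda(X)=J_1\ot_{J_0}X$, so $M(X)=A\ot_{J_1}\Lambda(X)$. By \eqref{eq:recover}, $S_X=(\id\ot S'_X)\,S_{\Lambda(X)}$, where $S'_X$ is the analogue of $S_X$ for $J_1$ and depends only on $z_1$. So the determinant of $S_{\Lambda(X)}$ in degree $\kappa$ divides $\Delta^X_\kappa$. It has no factor $z_1-\eta$, by Lemma \ref{lem:casimir}, because $\ker S_{\Lambda(X)}$ has no degrees in $\Z\alpha_1$.

By Lemma \ref{lem:det} \ref{d:b} and \ref{d:c}, there is $\eta\in\G$ such that the coefficient of $t^\gamma$ in $P^\ku_{\gamma,\eta}$ is $[Y]$. At the generic point of the hypersurface $z^\gamma=\eta$, the map $S'_\ku$ is invertible, so $\ker S_{\Lambda(\ku)}$ contains a copy of $Y$ in degree $\gamma$. This is a closed condition, so it holds on the whole hypersurface.

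Write $\gamma=\gamma_1\alpha_1+j\gamma'$. By the hypothesis on $j$, there is $\xi$ with $\xi^j=\eta$ and $o(\xi)=j$. From now on $z$ is the generic point of the subvariety $z_1=1$, $z^{\gamma'}=\xi$ of that hypersurface. Then $z^\nu\in\G$ if and only if $\nu\in\Z\alpha_1+\Z\gamma$. We claim that, for all simple $X$,
\begin{align}\label{eq:bijective}
S_{\Lambda(X)}\text{ is bijective in degree }\gamma+a\alpha_1\quad\text{if }-\ell\le a\le-1\text{ or }a=\ell+1.
\end{align}
Otherwise some factor $z^\mu-\eta'$ of $\Delta^X_{\gamma+a\alpha_1}$ with $\mu\ne\alpha_1$ vanishes at $z$. The critical degree $\nu=o(\eta')\mu$ then lies in $\Z\alpha_1+\N\gamma$. By Lemma \ref{lem:det} \ref{d:a} and \ref{d:b}, $\gamma+a\alpha_1-k\nu$ is a degree of $B$ for some $k\ge1$. This forces $k=1$ and $\nu=\gamma+b\alpha_1$ with $0\le a-b\le\ell$. Then $0<|b|\le2\ell$, a contradiction.

Consider the finite-dimensional Yetter-Drinfeld modules over $J_1$ on which $\Z^\theta$ acts by $z$. Up to shift, the simple ones are the simple quotients of the $\Lambda(X)$, one for each simple $X$. As $z_1=1$, the simple quotient $\mathbf 1$ of $\Lambda(\ku)$ is one-dimensional. The socle of the algebra $\toba(M_1)$ is the line $\toba^\ell(M_1)$. So every non-zero submodule of $\Lambda(X)$ contains $\toba^\ell(M_1)\ot X$, and $\Lambda(X)$ has a simple socle, which determines $X$. There are finitely many $X$, so all simple modules occur, up to shift, as such socles. In particular some $\Lambda(X)$ has as a submodule the shift of $\mathbf 1$ to degree $\ell\alpha_1$.

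The determinant of $S_\lambda$ in a fixed degree is multiplicative on short exact sequences in $\lambda$. Thus \eqref{eq:bijective}, for $a=-1$ and $a=\ell+1$, shows that $N=\ker S_{\mathbf 1}$ vanishes in degrees $\gamma\pm\alpha_1$. The composition factors of $\lambda=\ker(\Lambda(\ku)\to\mathbf 1)$ are quotients of modules $\Lambda(X)$ shifted by $i\alpha_1$, $1\le i\le\ell$. So $S_\lambda$ is bijective in degree $\gamma$, and our copy of $Y$ injects into $N_\gamma$.

Let $y\in Y_h\subset N_\gamma$ and $m\in(M_1)_g$. Since $N_{\gamma\pm\alpha_1}=0$, we have $m\cdot y=0$, and $\delta(y)$ has no component in $A\ot N_{\gamma-\alpha_1}$. The component of $\delta(m\cdot y)$ in $A\ot N_\gamma$, followed by $\vartheta\ot\id$ for $J_0$, is then $m\ot y-ghg^{-1}\cdot m\ot g\cdot y$. It vanishes, so $Y$ commutes with $M_1$ by \eqref{eq:c2}, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weyl}}

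\begin{paso}\label{step:log}
The number of rays $\mu$ such that $H_\mu$ has a term $u^k$ with $0<k|\mu|\le n$ is $O(\log n)$, and $V$ admits all reflections.
\end{paso}

If there are $m$ such rays, then $d_B(mn)\ge2^m$ by \ref{W1}, which gives the bound. The linear coefficient of $H_{\alpha_j+n\alpha_i}$ is $\dim(\ad M_i)^nM_j$. If this never vanished, the bound would fail; so $\mathcal R_iV$ is defined. Polynomial growth means that the Hilbert series satisfies $h(\tau)=O((1-\tau)^{-e})$ for some $e$. By \ref{W1} and \ref{W2}, the Hilbert series of $\toba(\mathcal R_iV)$ is at most $h(\tau^{1/C})$ for some $C$. So the hypothesis passes to $\mathcal R_iV$.

\medbreak
Suppose that the Weyl groupoid is infinite. It has finitely many objects, as $G$ is finite. So the automorphism group of $V$ in it is an infinite subgroup of $GL_\theta(\Z)$, and contains an element $w$ of infinite order. Replacing $w$ by a power, we assume that $w\equiv\id\bmod p|G|$ and that no eigenvalue of $w$ is a root of unity $\ne1$. Call a vector \emph{moving} if $w$ does not fix it; the line it spans then has an infinite orbit. By \ref{W2}, $H_{\pm w\mu}=H_\mu$, where the sign is chosen to give a ray. Likewise $B_{\pm w^c\alpha_i}$ is the character of $\toba(M_i)$ or of $\toba(M_i^*)$.

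\begin{paso}\label{step:pair}
We may assume that $\alpha_1,\alpha_2$ are moving and that $M_1,M_2$ do not commute. Then $|w^c\alpha_i|\asymp c^{r_i}\rho_i^c$ with $\rho_i>1$, for $i=1,2$.
\end{paso}

Say that $\alpha_2$ is moving. An isolated vertex stays isolated under reflections, and its simple root can only change sign. So $2$ has a neighbour, say $1$. If $\alpha_1$ is fixed, replace $V$ by $\mathcal R_2V$ and $w$ by $s_2ws_2$. The first two simple roots become $\alpha_1+n_1\alpha_2$, with $n_1>0$, and $-\alpha_2$, and both are moving. The estimate follows from the Jordan form, with $\rho_i\ge1$; and $\rho_i=1$ would contradict Step \ref{step:log}.

\begin{paso}\label{step:bounded}
The $H_\mu$ with $\mu$ moving are polynomials of bounded degree.
\end{paso}

Let $d_B(n)=O(n^e)$ and let $C>1$ bound the norm of $w$. Take moving rays $\mu_1,\dots,\mu_s$ whose lines lie in distinct orbits, and truncations of the $H_{\mu_i}$ with coefficient sums $a_i$. Using the rays $\pm w^c\mu_i$, $1\le c\le m$, we get $(a_1\cdots a_s)^m\le d_B(C'mC^m)$ with $C'$ independent of $m$. Hence $a_1\cdots a_s\le C^e$. So only finitely many orbits have $H_\mu\ne1$, and each $H_\mu$ is a polynomial.

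\begin{paso}
Conclusion.
\end{paso}

Let $\ell$ bound these degrees, and let $\mathcal C$ be the set of all $k\mu$, where $\mu$ is a moving ray with $H_\mu\ne1$ and $0<|k|\le o_\ell$. This set is $w$-stable. It contains the moving critical degrees by Lemma \ref{lem:det} \ref{d:d}, and it has $O(\log n)$ elements of norm $\le n$ by Step \ref{step:log}.

By Steps \ref{step:pair} and \ref{step:bounded}, Lemma \ref{lem:neighbour} applies to $\gamma=\pm w^c\alpha_2$ for all $c\geq0$. So there is $a_c$, with $0<|a_c|\le2\ell$, such that $w^c\alpha_2+a_c\alpha_1$ is fixed or lies in $\mathcal C$. If it were fixed for two values of $c$ with the same $a_c$, the orbit of $\alpha_2$ would grow linearly. Hence, for all large $c$ and all $b\ge0$,
\[
w^{b+c}\alpha_2+a_cw^b\alpha_1\in\mathcal C.
\]
Take $0\le b\le m$ and $Lm\le c\le(L+1)m$. Here the constant $L$ is so large that, for large $m$, the second term has at most half the norm of the first. By Step \ref{step:pair}, the sum determines $b+c$ up to boundedly many choices, and together with $b+c$ and $a_c$ it determines $b$. So for some $\epsilon>0$, $\mathcal C$ has at least $\epsilon m^2$ elements of norm $\exp(O(m))$. This is a contradiction. \qed

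\section{Graded Hopf algebras of polynomial growth}\label{sec:graded}

The field $\ku$ is again arbitrary. Let $R$ be an affine graded Hopf algebra in $\yd\Gamma$ of polynomial growth, and assume that $\supp R$ generates $\Gamma$. Then so does $\supp Q(R)$, and \S\ref{subsec:spec} applies to $\Gamma$.

\subsection{Transparent generators}
A simple object is \emph{transparent} if it commutes with all composition factors of $Q(R)$. By \eqref{eq:c2} it is then a line $T$ with central support. Its double braiding with $N$ is a monoidal automorphism of $N$; this is unipotent on $Q(R)$, hence on $R$. So $T$ commutes with all composition factors of $R$. Moreover, for $M$ simple, $M\ot T$ is transparent if and only if $M$ is.

Write $W(R)=W_0\oplus W_1$, where $W_1$ collects the transparent summands.

\begin{lemma}
$\dim W_0<\infty$.
\end{lemma}

\begin{proof}
Every vertex of $W_0$ fails to commute with one of the finitely many composition factors of $Q(R)$, and these are vertices of $W(R)$. So it is enough to see that no vertex has eight neighbours. Otherwise let $V$ be the sum of these nine vertices, and specialize $\toba(V)\subset\toba(W(R))$ keeping the graph. The specialization maps onto $\toba(\overline V)$, which thus has polynomial growth. This contradicts Theorem \ref{thm:weyl} and \ref{W5}.
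\end{proof}

\begin{prop}\label{prop:tail}
Assume that $D=\toba(W_0)$ is finitely presented and has integral growth. Then $R$ has integral growth, and $\dim W(R)<\infty$ if $\operatorname{char}\ku=0$. If $D$ is tame, then so is $R$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:W}, we may assume that $R$ maps onto $D$. The kernel $I$ is a finitely generated ideal. Let $E=\oplus_iI^i/I^{i+1}$ and $K=E^{\operatorname{co}D}$, so that $E\simeq K\ot D$. Since $E$ is generated by $D$ and $I/I^2$, the algebra $K$ is generated by $Z=K\cap(I/I^2)$.

We have $\ch K=\ch\toba(W_1)$. So all composition factors of $K$ are transparent, while none of those of $W_0\ot K$ is. Therefore the adjoint action $W_0\ot K\to K$ and the component $K\to W_0\ot K$ of the coaction are zero. As $D$ is generated and cogenerated by $W_0$, it acts and coacts trivially on $K$. Hence $K$ is a Hopf algebra in $\yd\Gamma$, the subobject $Z$ is primitive, and $E$ is the braided tensor product of $K$ and $D$. It also follows that $\dim Z<\infty$, because $I/I^2$ is a finitely generated $D$-bimodule.

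Semisimplify the generators of $K$. Now $Z$ is a sum of transparent lines, so the braiding of $K$ is diagonal and symmetric. Let $\mathfrak g_1=Z$ and $\mathfrak g_{n+1}=[Z,\mathfrak g_n]_c$. These spaces are sums of primitive lines, and $\mathfrak g=\oplus_n\mathfrak g_n$ is closed under braided commutators by the Jacobi identity. If all $\mathfrak g_n$ were non-zero, Lemma \ref{lem:products} would give $d_K(Cn^2)\ge2^n$ for some $C$, as in \cite{Sm}. So $\dim\mathfrak g<\infty$.

Filter $K$ by the powers of $\ku+\mathfrak g$. Then $\gr K$ is generated by finitely many homogeneous elements that commute pairwise up to scalars, so it has integral growth. Hence $R$ has integral growth. The algebra $\gr K\ot D$ is a quotient of an iterated skew polynomial extension of $D$, so it is noetherian if $D$ is. Finally $\gr K$ maps onto $\toba(\mathfrak g)$, and is a quotient of the braided symmetric algebra of $\mathfrak g$. In characteristic 0 these two algebras coincide. Then $\ch\toba(W_1)=\ch\toba(\mathfrak g)$, and so $W_1\simeq\mathfrak g$.
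\end{proof}

\begin{coro}\label{cor:finite}
Let $\ku=\Fp$ and let $\Gamma$ be finite. Then $R$ is tame in each of these cases:
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{c:a} $\Gamma$ is abelian;
\item\label{c:b} the non-transparent composition factors of $Q(R)$ form a connected graph with at least two vertices, and their supports generate $\Gamma$.
\end{enumerate}
\end{coro}

\begin{proof}
It suffices to show that $\dim\toba(W_0)<\infty$. Its Weyl groupoid is finite by Theorem \ref{thm:weyl}. In case \ref{c:a}, simple objects are lines, whose Nichols algebras are finite-dimensional over $\Fp$; use \ref{W3}. In case \ref{c:b}, with $\Gamma$ non-abelian, every other vertex of $W_0$ is joined to one of the given ones; use \ref{W4}.
\end{proof}

\subsection{Normal $p$-subgroups}
The next construction comes from \cite{HMV,AHV1}.

\begin{lemma}\label{lem:N}
Let $\operatorname{char}\ku=p$, let $\Gamma$ be finite and let $N$ be a normal $p$-subgroup. There is an affine graded Hopf algebra $R_N\in\yd{[\Gamma/N]}$ of polynomial growth such that $R$ is tame if $R_N$ is. If $R$ is generated by $V=R^1$, then
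\[
Q(R_N)\simeq L\oplus V/(N-1)V,
\]
where $L=(N/\Phi(N))\ot_{\mathbb F_p}\ku$ has trivial coaction and the action by conjugation.
\end{lemma}

\begin{proof}
Let $I$ be the Hopf ideal of $R\#\ku\Gamma$ generated by $N-1$. Choose $e$ with $((N-1)\ku\Gamma)^e=0$. Then $I^m$ meets $R^n\#\ku\Gamma$ trivially for $m\ge e(n+1)$. Give $\oplus_mI^m/I^{m+1}$ the total grading by $m+n$. It is affine with degree zero part $\ku[\Gamma/N]$, so it has the form $R_N\#\ku[\Gamma/N]$. The bound on $m$ gives $d_R(n/C)\le d_{R_N}(n)\le|N|\,d_R(n)$ for some $C$. If $R_N$ is noetherian, then so are in turn $R_N\#\ku[\Gamma/N]$, $R\#\ku\Gamma$ and $R$. In the last claim, $R_N$ is generated in the bidegrees $(m,n)=(1,0)$ and $(0,1)$, where its components are $L$ and $V/(N-1)V$.
\end{proof}

\begin{prop}\label{prop:simple}
Let $\operatorname{char}\ku=0$. Let $V\in\yd\Gamma$ be simple and finite-dimensional, with $\Gamma$ solvable and generated by $\supp V$. If $\toba(V)$ has polynomial growth, then it is tame.
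\end{prop}

\begin{proof}
We may assume that $\dim V\ge2$, so $\Gamma$ is not abelian. We first choose a prime. We claim that for some $p$ and $N=O_p([\Gamma,\Gamma])$, the module $L=(N/\Phi(N))\ot\Fp$ has a non-trivial composition factor. Otherwise $\Gamma$ acts on each such $N$ through a $p$-group. Every nilpotent quotient of $\Gamma$ is cyclic, as $\Gamma$ is generated by one conjugacy class. So the finite solvable group $[\Gamma,\Gamma]$ centralizes its Fitting subgroup, and hence equals it. Then $\Gamma$ acts nilpotently on $[\Gamma,\Gamma]$, so it is nilpotent and thus cyclic, which is absurd.

Fix such a $p$ and a valuation ring $\cO$ of $\ku$ with residue field $\Fp$. A torsion-free central subgroup of finite index acts on $V$ by a character. This subgroup embeds in the abelianization, so the character extends to a character $\chi$ of $\Gamma$. The action twisted by $\chi^{-1}$ has finite image, hence preserves a graded $\cO$-lattice $V_\cO$. Let $q$ be the value of $\chi$ on $\supp V$. Then $c=qc_0$, with $c_0$ an automorphism of $V_\cO\ot V_\cO$, and the quantum symmetrizer is
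\[
\sum_{\sigma\in\mathbb S_n}q^{\ell(\sigma)}M_\sigma,\qquad M_\sigma\in GL(V_\cO^{\ot n}).
\]
If $q$ were not a unit of $\cO$, a single term would dominate, that of the identity or that of the longest element; compare Step 2 of the proof of \cite[Theorem 3.7]{AAH1}. Then $\toba(V)=T(V)$ would grow exponentially. So $q$ is a unit and $V_\cO$ is $\Gamma$-stable.

Let $\overline R$ be the corresponding specialization of $\toba(V)$, over a finite quotient $G$ of $\Gamma$. We apply Lemma \ref{lem:N} to it. As $N$ is a $p$-group, $\overline V/(N-1)\overline V\ne0$. The support of each of its composition factors generates $G/N$. By \eqref{eq:c2}, such a factor commutes with no non-trivial composition factor of $L$. The trivial factors of $L$ are transparent. So $\overline R_N$ is tame by Corollary \ref{cor:finite} \ref{c:b}, and therefore $\overline R$ and $\toba(V)$ are tame.
\end{proof}

\begin{theorem}\label{thm:graded}
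Let $R$ and $\Gamma$ be as at the beginning of this section.
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item\label{g:a} If $\operatorname{char}\ku=0$ and $[\Gamma,\Gamma]$ is solvable, then $R$ has integral growth and $\dim W(R)<\infty$.
\item\label{g:b} If $\operatorname{char}\ku=p$ and $[\Gamma,\Gamma]$ is a $p$-group, then $R$ is tame.
\end{enumerate}
\end{theorem}

\begin{proof}
\ref{g:a} Let $V_1,\dots,V_s$ be the sums of the vertices in the connected components of the graph of $W_0$, and let $\Gamma_i=\langle\supp V_i\rangle$. Let $M$ be a vertex of $V_i$, and let $h$ lie in the support of a vertex of $W(R)$ outside $V_i$. Then $h$ centralizes $\Gamma_i$ and acts on each $M_g$ by a scalar. These $h$ generate $\Gamma$ together with $\Gamma_i$. Hence $\supp M$ is a single class of $\Gamma_i$, each $h$ acts on $M$ by a scalar, and $M$ is simple over $\Gamma_i$.

We regard $V_i$ over $\Gamma_i$. If it is simple, then $\toba(V_i)$ is tame by Proposition \ref{prop:simple}. If not, a specialization keeping the graph is tame by Corollary \ref{cor:finite} \ref{c:b}, so $\toba(V_i)$ is tame again. Thus $\toba(W_0)$, the braided tensor product of the $\toba(V_i)$, is finitely presented and has integral growth. Apply Proposition \ref{prop:tail}.

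\ref{g:b} Filter by the powers of $R^+$ and specialize. Then apply Lemma \ref{lem:N}, with $N$ the commutator subgroup, and Corollary \ref{cor:finite} \ref{c:a}.
\end{proof}

\section{Pointed Hopf algebras}\label{sec:pointed}

\subsection{Local finiteness}
Let $H$ be an affine pointed Hopf algebra with $\GK H<\infty$, coradical filtration $(H_n)$ and $G=G(H)$. Choose a finite-dimensional subcoalgebra $C\ni1$ that generates the algebra $H$. As $C^n$ is a quotient coalgebra of $C^{\ot n}$, we have $G(C^n)=G(C)^n$. So $G$ is finitely generated, and it has polynomial growth. By Gromov and Bass--Guivarc'h, it is nilpotent-by-finite and its balls have size $\beta(n)\asymp n^d$ with $d\in\N_0$.

We replace the coradical filtration by a finer one. Let $F_n\subset H_n$ be spanned by the products
\[
g_0c_1g_1\cdots c_rg_r,\qquad g_i\in G,\quad c_i\in C\cap H_{n_i},\quad n_1+\dots+n_r\le n.
\]
This is a bialgebra filtration with $F_0=\ku G$. So $\gr_FH\simeq R\#\ku G$, with $R$ connected and graded. The algebra $R$ is generated by a finitely generated $G$-submodule.

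\begin{prop}\label{prop:reduction}
$R$ is affine and has polynomial growth. If $d_R(n)\asymp n^e$, then $\GK H=d+e$.
\end{prop}

\begin{proof}
Filtering $R$ by the powers of $R^+$, we get a Hopf algebra $\widetilde R$ in which $Q=Q(R)$ is primitive, and $\GK(\widetilde R\#\ku G)\le\GK H$. Let $Q_0$ be a finite-dimensional $G$-graded subspace generating the module $Q$, and let $Q_i$ be the span of its translates by the ball of radius $i$. If $\dim Q=\infty$, there are homogeneous $y_i\in Q_i-Q_{i-1}$ for all $i$. By Lemma \ref{lem:products}, $\widetilde R\#\ku G$ then contains $2^n$ independent elements of length $O(n^2)$ in a fixed finite set of generators, which is impossible. So $R$ is affine.

Lift monomials in the generators of $R$ that form a basis of $R^{\le n}$, and multiply them by the ball of radius $n$. The products are independent in $H$. Hence $\dim C^{an}\ge d_R(n)\beta(n)$ for some $a$.

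Conversely, $C^n\subset F_{bn}$ for some $b$, and $\gr_FC^n$ is a subcoalgebra of $R\#\ku G$ whose degree zero part is spanned by $G(C)^n$. If $\pi$ is the projection onto $\ku G$, then $(\id\ot\pi)\Delta(rg)=rg\ot g$. Therefore $\gr_FC^n\subset R^{\le bn}\ot\ku G(C)^n$, and $\dim C^n\le d_R(bn)\,|G(C)^n|$. The two estimates give the claims.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:affine}}
The $\GK$ of a pointed Hopf algebra is the supremum of those of its affine Hopf subalgebras \cite{Zh}, and the hypotheses pass to these. So let $H$ and $R$ be as above, and let $\Gamma=\langle\supp R\rangle$. It is generated by the support of the finite-dimensional object $Q(R)$. Hence $[\Gamma,\Gamma]$ is a finite subgroup of $[G,G]$. If $H$ is cocommutative, then $\Gamma$ is trivial. So Theorem \ref{thm:graded} applies in all cases, and Proposition \ref{prop:reduction} gives Theorem \ref{thm:main}.

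In case \ref{i:p}, $R$ is noetherian and $G$ is polycyclic-by-finite. So $R\#\ku G$ is noetherian, and therefore $H$ is.

In case \ref{i:zero}, let $\mathcal D$ be the diagram of $H$. The filtrations $(F_n)$ and $(H_n)$ both start with $\ku G$, and $F_n\subset H_n$. So their associated bigraded Hopf algebra is $R''\#\ku G$, where $R''$ is both a degeneration of $R$ and the graded algebra of an ascending filtration of $\mathcal D$. By Lemma \ref{lem:W} and Theorem \ref{thm:graded} \ref{g:a},
\[
\dim Q(R'')\le\dim W(R'')=\dim W(R)<\infty.
\]
Thus $R''$ is affine, and so is $\mathcal D$. \qed

\begin{remark}\label{rem:open}
In characteristic 0, solvability was used only in Proposition \ref{prop:simple}. Both theorems would hold for all pointed Hopf algebras in characteristic 0 if the Nichols algebra of a finite-dimensional simple Yetter-Drinfeld module were tame whenever it has polynomial growth. We do not know how to prove this when the support generates, for instance, a non-abelian simple group. There is then no normal $p$-subgroup to supply a second vertex, and Section \ref{sec:finite} needs two.
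\end{remark}

\begin{thebibliography}{AAH2}

\bibitem[AAH1]{AAH1} N. Andruskiewitsch, I. Angiono, I. Heckenberger, \emph{On Nichols algebras of infinite rank with finite Gelfand-Kirillov dimension}, arXiv preprint (2018).

\bibitem[AAH2]{AAH2} N. Andruskiewitsch, I. Angiono, I. Heckenberger, \emph{On finite GK-dimensional Nichols algebras over abelian groups}, Mem. Amer. Math. Soc. 271 (2021).

\bibitem[AHS]{AHS} N. Andruskiewitsch, I. Heckenberger, H.-J. Schneider, \emph{The Nichols algebra of a semisimple Yetter-Drinfeld module}, Amer. J. Math. 132 (2010).

\bibitem[AHV1]{AHV1} N. Andruskiewitsch, I. Heckenberger, L. Vendramin, \emph{Pointed Hopf algebras of odd dimension and Nichols algebras over solvable groups}, arXiv preprint (2024).

\bibitem[AHV2]{AHV2} N. Andruskiewitsch, I. Heckenberger, L. Vendramin, \emph{On Noetherian pointed Hopf algebras}, arXiv:2608.15856.

\bibitem[AS]{AS} N. Andruskiewitsch, H.-J. Schneider, \emph{A characterization of quantum groups}, J. Reine Angew. Math. 577 (2004).

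\bibitem[AG]{AG} I. Angiono, A. Garc\'ia Iglesias, \emph{Finite GK-dimensional Nichols algebras of diagonal type and finite root systems}, arXiv:2212.08169.

\bibitem[BG]{BG} K. A. Brown, P. Gilmartin, \emph{Hopf algebras under finiteness conditions}, arXiv:1405.4105.

\bibitem[BZ]{BZ} K. A. Brown, J. J. Zhang, \emph{Iterated Hopf Ore extensions in positive characteristic}, arXiv:2004.14702.

\bibitem[CH]{CH} M. Cuntz, I. Heckenberger, \emph{Finite Weyl groupoids}, J. Reine Angew. Math. 702 (2015).

\bibitem[Gr]{Gr} M. Gra\~na, \emph{A freeness theorem for Nichols algebras}, J. Algebra 231 (2000).

\bibitem[GH]{GH} M. Gra\~na, I. Heckenberger, \emph{On a factorization of graded Hopf algebras using Lyndon words}, J. Algebra 314 (2007).

\bibitem[HMV]{HMV} I. Heckenberger, E. Meir, L. Vendramin, \emph{Finite-dimensional Nichols algebras of simple Yetter-Drinfeld modules (over groups) of prime dimension}, Adv. Math. 444 (2024).

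\bibitem[HS]{HS} I. Heckenberger, H.-J. Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem[HV1]{HV1} I. Heckenberger, L. Vendramin, \emph{The classification of Nichols algebras over groups with finite root system of rank two}, J. Eur. Math. Soc. 19 (2017).

\bibitem[HV2]{HV2} I. Heckenberger, L. Vendramin, \emph{A classification of Nichols algebras of semisimple Yetter-Drinfeld modules over non-abelian groups}, J. Eur. Math. Soc. 19 (2017).

\bibitem[HY]{HY} I. Heckenberger, H. Yamane, \emph{Drinfel'd doubles and Shapovalov determinants}, Rev. Un. Mat. Argentina 51 (2010).

\bibitem[KK]{KK} V. Kac, D. Kazhdan, \emph{Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. 34 (1979).

\bibitem[KL]{KL} G. Krause, T. Lenagan, \emph{Growth of algebras and Gelfand-Kirillov dimension}, Grad. Stud. Math. 22, Amer. Math. Soc., 2000.

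\bibitem[Sm]{Sm} M. K. Smith, \emph{Universal enveloping algebras with subexponential but not polynomially bounded growth}, Proc. Amer. Math. Soc. 60 (1976).

\bibitem[Zh]{Zh} G. Zhuang, \emph{Properties of pointed and connected Hopf algebras of finite Gelfand-Kirillov dimension}, J. Lond. Math. Soc. 87 (2013).

\end{thebibliography}

\end{document}
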